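# The longest segment outside the giant vacant component of random walk on a torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Run simple random walk on $(\mathbb Z/N\mathbb Z)^d$ for $uN^d$ steps. For every $d\ge3$ and every $u$ in the supercritical phase $(0,u_*)$, we find the exact first-order asymptotics of the longest vacant segment outside the giant component. We also show that the second largest component has volume of order $(\log N)^{d/(d-2)}$, and we answer two questions of Windisch.

## 1. Introduction

Let $X$ be simple random walk on $(\mathbb Z/N\mathbb Z)^d$, $d\geq3$, started from the uniform distribution. Put $t=\lfloor uN^d\rfloor$ and let $V_N$ be the complement of $\{X_0,\dots,X_t\}$. A *segment of length $l$* is a set $x+\{0,\dots,l\}e_i$. Let $O_N$ and $\mathcal C_N^{(2)}$ be the largest and second largest components of $V_N$, and set
$$\ell_N=\text{the maximal length of a segment contained in }V_N\setminus O_N .$$
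We write $\mathcal I^u$ for random interlacements on $\mathbb Z^d$ at level $u$, $\mathcal V^u$ for its complement, and $u_*\in(0,\infty)$ for the percolation threshold of $\mathcal V^u$ [S1]. "Whp" means with probability tending to one as $N\to\infty$.

### Previous results

For large $d$ and small $u$, Benjamini and Sznitman [BS] constructed the giant component, which is $O_N$, and showed that $\ell_N\le c_0\log N$ whp. Their $c_0$ is of order $d/\log d$. In the same regime, Windisch [W] proved that whp
$$\ell_N\ge\lfloor(300d\log 2d)^{-1}\log N\rfloor .$$
Teixeira and Windisch [TW] proved $|\mathcal C_N^{(2)}|\le(\log N)^{C(u)}$ for $d\ge5$ and small $u$. Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira [DGRST] proved that the phase transition is sharp and that $O_N$ has positive density for all $u<u_*$.

On $\mathbb Z^d$, Goswami, Rodriguez and Shulzhenko [GRS1, GRS2] proved local uniqueness for all $u<u_*$ and found the decay of the truncated two-point function. For $d\ge4$ it lies between two exponentials. For $d=3$ it is $\exp\{-(\frac\pi3+o(1))(\sqrt{u_*}-\sqrt u)^2|x|/\log|x|\}$.

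To my knowledge, the asymptotics of $\ell_N$ and the order of $|\mathcal C^{(2)}_N|$ were not known for any $d$ and any $u<u_*$.

### New results

Let $\Lambda=\mathbb Ze_1$. For $d\ge4$, let $\varrho>0$ be the probability that simple random walk on $\mathbb Z^d$ started at $0$ avoids $\Lambda$ at all positive times. For $A\subset\Lambda$, let $\mathcal I_A$ be the trace of those interlacement trajectories at level $u$ which avoid $A$.

A set $\mathcal J$ *seals* an interval $I\subset\Lambda$ if every component of $\mathbb Z^d\setminus(\mathcal J\cup\Lambda)$ adjacent to $I$ is finite. Put
$$s_n=\mathbb P[\mathcal I_\Lambda\text{ seals }\{1,\dots,n\}e_1],\qquad \gamma(u)=-\lim_n\frac{\log s_n}{n},\qquad \kappa(u)=u\varrho+\gamma(u).$$
We show in Section 6 that the limit exists, is finite, and is non-increasing in $u$.

**Theorem 1.** *Let $d\ge3$ and $0<u<u_*$.*

*(i) If $d=3$, then in probability*
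$$\frac{\ell_N}{\log N\,\log\log N}\longrightarrow\frac{9}{\pi(2\sqrt{u_*}-\sqrt u)^2}.$$

*(ii) If $d\ge4$, then $\ell_N/\log N\to d/\kappa(u)$ in probability.*

*(iii) There are $c,C>0$, depending on $d$ and $u$, such that whp*
$$c(\log N)^{d/(d-2)}\le|\mathcal C_N^{(2)}|\le C(\log N)^{d/(d-2)}.$$

Let $\mathcal O_{c,u}$ be the event that exactly one component of $V_N$ contains a segment of length $\lfloor c\log N\rfloor$. Windisch defined
$$c_*=\inf\{c>0:\ P[\mathcal O_{c,u}]\to1\text{ for small }u>0\}.$$
He asked whether $P[\mathcal O_{c,u}]\to0$ for $c<c_*$ and small $u$. He also raised the question of the large-$d$ behaviour of $c_*$, for which the known bounds were of order $(d\log d)^{-1}$ and $d/\log d$.

**Theorem 2.** *Let $d\ge4$. Then $c_*=d/\gamma(0+)\in(0,\infty]$. If $0<c<c_*$, then $P[\mathcal O_{c,u}]\to0$ for all small $u$. If $c>c_*$, then $P[\mathcal O_{c,u}]\to1$ for all small $u$. Moreover $c_*\ge1/(2\log 2d)$, and*
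$$c_*=\frac1{2\log d+O(1)}\qquad\text{as }d\to\infty .$$

These results rest on new estimates for interlacements. Let $\mathcal C_0$ be the component of $0$ in $\mathcal V^u$, let $S_l=\{0,\dots,l\}e_1$, and let $p_l=\mathbb P[S_l\subset\mathcal C_0,\ |\mathcal C_0|<\infty]$.

**Theorem 3.** *Let $0<u<u_*$.*

*(i) If $d=3$, then $\log p_l\sim-\frac\pi3(2\sqrt{u_*}-\sqrt u)^2\,l/\log l$.*

*(ii) If $d\ge4$, then $\log p_l\sim-\kappa(u)\,l$.*

*(iii) For $d\ge3$ and large $k$, $\ e^{-Ck^{(d-2)/d}}\le\mathbb P[k\le|\mathcal C_0|<\infty]\le e^{-ck^{(d-2)/d}}$.*

**Sources of the methods.** Conditioning on the endpoints of excursions is classical and is used in [BS]. Splitting bad boxes according to their number of excursions is due to Sznitman [S2]. Porous lines and bootstrapping in $d=3$ come from [GRSe, P]. Tilted interlacements are due to Li and Sznitman [LS], and a non-monotone tilt around a tube appears in [GRS2]. Results related to Theorem 3(iii) are in [S3], for holes in a box of comparable volume, and in [PS], for the free field.

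## 2. Preliminaries

Distances, diameters and the balls $B(x,r)$ refer to the sup-norm, and $|x|$ is the Euclidean norm. Constants may depend on $d$ and on fixed levels. We write $H_K$, $\tilde H_K$ and $\tau_K$ for the entrance, return and exit times of $K$.

The Green function is $g$, and $G(\mu,\mu')=\sum\mu(x)g(x,y)\mu'(y)$, with $G(\mu)=G(\mu,\mu)$. The equilibrium measure $e_K(x)=P_x[\tilde H_K=\infty]1_K(x)$ has mass $\operatorname{cap}K$ and normalisation $\bar e_K$. Every probability measure $\mu$ on $K$ satisfies $\operatorname{cap}K\ge1/G(\mu)$, with equality for $\bar e_K$. We use the Harnack and gradient estimates for harmonic functions, and $g(0,x)\asymp(1+|x|)^{2-d}$. For $d=3$ we use $g(0,x)=\frac3{2\pi|x|}+O(|x|^{-2})$. See [LL].

The trajectories at level $u$ that hit a finite set $K$, observed from their first visit, form a Poisson process of intensity $uP_{e_K}$. Their pasts are independent walks conditioned not to return to $K$ [S1]. By FKG we mean Harris' inequality for Poisson processes.

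We use two deep results.

* **(I1)** [DGRST, Theorem 1.2(i)]. If $v>u_*$, the probability that $0$ is connected to distance $L$ in $\mathcal V^v$ is at most $Ce^{-L^c}$.
* **(I2)** [DGRST, Theorem 1.2(ii)], [GRS1, Theorem 1.1]. If $v<u_*$, then with probability at least $1-Ce^{-L^c}$ the following holds for all $w\in[0,v]$. The set $\mathcal V^w\cap B(0,L)$ has a component of diameter at least $L/5$, and any two of its components of diameter at least $L/10$ are connected in $\mathcal V^w\cap B(0,2L)$.

### Good points

Call $x$ *$r$-good* for a set $V$ if:

* (G1) for $y=x$ and for each neighbour $y$ of $x$, the set $V\cap B(y,r)$ contains a connected set of diameter at least $r/5$;
* (G2) any two connected subsets of $V\cap B(x,2r)$ of diameter at least $r/5$ are connected in $V\cap B(x,4r)$.

Otherwise $x$ is *$r$-bad*. By (I2), for $v<u_*$,
$$\beta_v(r):=\sup_{w\le v}\mathbb P[0\text{ is $r$-bad for }\mathcal V^w]\le Ce^{-r^c}.\tag{1}$$

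Say that $x$ is *attached* to a component $\mathcal C$ of $V$ if $\mathcal C\cap B(x,r)$ contains a connected set of diameter at least $r/5$. The definitions give the following.

* (A1) If $\operatorname{diam}\mathcal C\ge r$, every point of $\mathcal C$ is attached to $\mathcal C$.
* (A2) A good point is attached to exactly one component, and its neighbours are attached to that component too. Hence a connected set of good points is attached to a single component.
* (A3) Suppose $r\le\operatorname{diam}\mathcal C<\infty$. The set $\hat{\mathcal C}$ of points attached to $\mathcal C$ contains $\mathcal C$ and lies within distance $r$ of it. Its inner boundary consists of bad points.

If $\operatorname{diam}\mathcal C_0=k$, then by (A3) there is a $k$-bad point in $B(0,2k)$. So for $u<u_*$,
$$\mathbb P[L\le\operatorname{diam}\mathcal C_0<\infty]\le Ce^{-L^c}.\tag{2}$$
Fix $A_0\geq1$ such that (2), with $L=l^{A_0}$, is at most $e^{-l^2}$ for large $l$.

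### Passages

Let $R\ge C_0r$, where $C_0$ is a large constant. Put
$$B_x=B(x,4r),\quad U_x=B(x,R),\quad \delta=r/R,\quad\lambda=\operatorname{cap}B_x\asymp r^{d-2},$$
and write $B=B_0$, $U=U_0$.

A *passage at $x$* is a piece of a path that starts and ends on the outer boundary $\partial U_x$, stays in $U_x$ in between, and visits $B_x$. Its *word* $w=(y_1,\dots,y_n)$ lists its successive visits to $B_x$. We write $|w|=n$. Let $\bar\nu$ be the law of the sequence of all visits to $B_x$ by a walk on $\mathbb Z^d$ started from $\bar e_{B_x}$.

A set $Z$ is *separated* if its points are more than $3R$ apart. For such $Z$, the *skeleton* of a family of paths is obtained by erasing the interiors of all passages at points of $Z$, recording where they occurred. By the Markov property, the passages are conditionally independent given the skeleton. Each has law proportional to $(2d)^{-\text{length}}$ among passages with its endpoints. This applies to interlacements and to the walk on the torus run for infinite time.

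**Lemma 4.** *Whatever the endpoints, the law $\mu$ of the word of a passage satisfies*
$$(1-C\delta)^{|w|}\,\bar\nu(w)\le\mu(w)\le(1+C\delta)\,\bar\nu(w).$$

*Proof.* Let $h\ge0$ be harmonic in $U$. We claim that for $y\in B$,
$$E_y[h(X_{\tau_U});\tau_U<\tilde H_B]=(1+O(\delta))\,h(0)\,e_B(y).\tag{3}$$
Indeed, $h=(1+O(\delta))h(0)$ on $B(0,9r)$. So for $z\in\partial B(0,8r)$,
$$E_z[h(X_{\tau_U});\tau_U<H_B]=h(z)-E_z[h(X_{H_B});H_B<\tau_U]=h(0)\big(P_z[H_B=\infty]+O(\delta)\big).$$
Since $P_z[H_B=\infty]\ge c$, the Markov property at the exit from $B(0,8r)$ gives (3).

Put $\mathsf a(y,y')=P_y[\tilde H_B<\infty,X_{\tilde H_B}=y']$. Define $\mathsf a^U$ in the same way, with the extra condition $\tilde H_B<\tau_U$. Then
$$\lambda\bar\nu(w)=e_B(y_1)\prod_{i<n}\mathsf a(y_i,y_{i+1})\,e_B(y_n).$$
Let $\nu^U(w)$ be the same product with $\mathsf a^U$ in place of $\mathsf a$. By (3) with $h=1$, the measure $\nu^U$ has mass $(1+O(\delta))\lambda$.

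Let $\pi(z)=P_0[X_{\tau_U}=z]$. By (3) and path reversal, the passages from $z$ to $z'$ with word $w$ have total weight $(1+O(\delta))\pi(z)\pi(z')\nu^U(w)$. Hence $\mu=(1+O(\delta))\nu^U/\lambda$, and the upper bound follows.

For a walk started outside $U$ and conditioned to hit $B$, decompose at the last visit to $\partial U$ before $H_B$. By (3), its entrance law is $(1+O(\delta))\bar e_B$. Therefore $(\mathsf a-\mathsf a^U)(y,y')\le C\delta\, e_B(y)\bar e_B(y')$. The same argument with $R=C_0r$ gives $\mathsf a(y,y')\ge c\,e_B(y)\bar e_B(y')$. Thus $\mathsf a^U\ge(1-C\delta)\mathsf a$, which proves the lower bound. ∎

### Profiles

Let $0<u<v$, and let $S,W$ be disjoint finite sets. Their *profile* is the function $f$ that equals $0$ on $S$, equals $\sqrt v$ on $W$, is harmonic elsewhere, and tends to $\sqrt u$ at infinity. Under these boundary conditions it minimises
$$\mathcal E(f)=\frac1{2d}\sum_{\text{edges }\{x,y\}}(f(x)-f(y))^2.$$

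Let $\Pi f(x)$ be the average of $f$ over the neighbours of $x$. Put $q=f-\Pi f$ and $Q=q(S\cup W)$. Then $f=\sqrt u+gq$, with $q\ge0$ on $W$, $q\le0$ on $S$, and $q=0$ elsewhere. Consequently, for every finite $K\supset S\cup W$,
$$\mathcal E(f)=G(q)=\sqrt v\,q(W)-\sqrt u\,Q\ge(\sqrt v-\sqrt u)\,q(W),\qquad\langle e_K,f-\sqrt u\rangle=Q.\tag{4}$$

## 3. The cost of many bad points

Fix $u_0<v<u_*$. In Lemmas 5–7 the constants are uniform in $u\in(0,u_0]$, and badness refers to $\mathcal V^u$. Call $x$ *heavy* if the trajectories at level $u$ make more than $v\lambda$ passages at $x$. Let $Z$ be a finite separated set.

**Lemma 5.** $\ \mathbb P[\text{all }x\in Z\text{ are $r$-bad and not heavy}]\le\big(C\lambda e^{C\lambda\delta}\beta_v(r)\big)^{|Z|}$.

*Proof.* Condition on the skeleton, and suppose there are $k\le v\lambda$ passages at $x$. By Lemma 4, the joint law of their words is at most $e^{C\lambda\delta}\bar\nu^{\otimes k}$. The measure $\bar\nu^{\otimes k}$ describes interlacements at level $k/\lambda\le v$, conditioned on exactly $k$ trajectories hitting $B_x$. That condition has probability at least $c/\lambda$. Conditional independence completes the proof. ∎

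**Lemma 6.** *Let $S$ be a finite, possibly empty, set disjoint from $\bigcup_{x\in Z}U_x$. Let $f$ be the profile of $S$ and $W=\bigcup_{x\in Z}B_x$. Then*
$$\mathbb P[S\subset\mathcal V^u,\text{ all }x\in Z\text{ are heavy}]\le e^{-(1-C\delta)\mathcal E(f)}.$$

For $S=\emptyset$, note that $\mathcal E(f)=(\sqrt v-\sqrt u)^2\operatorname{cap}W$.

*Proof.* The function $\phi_x(y)=E_y[1-f(X_{\tau_{U_x}})/\sqrt v]$ is non-negative and harmonic in $U_x$. Put $\theta_x=\min_{B_x}\phi_x$. For $y\in B_x$,
$$E_y f(X_{\tau_{U_x}})\le e^{-\theta_x}f(y),\qquad q(y)=\sqrt v\,E_y[\phi_x(X_{\tau_{U_x}});\tau_{U_x}<\tilde H_{B_x}].$$
By (3), the second relation gives $q(B_x)\le(1+C\delta)\sqrt v\,\lambda\theta_x$.

For a path, let $n_x$ be its number of trips from $B_x$ to $U_x^c$, and put $F=1_{\{H_S=\infty\}}\exp\sum_x\theta_xn_x$. Observe $f(X)$ at the successive beginnings and ends of trips, stopping on $S$ and using the value $\sqrt u$ at infinity. Multiply by $e^{\theta_x}$ at the end of each trip from $B_x$. By the first relation, this is a non-negative supermartingale, and its final value is $\sqrt u\,F$. Thus $E_yF\le f(y)/\sqrt u$.

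By the exponential formula for Poisson processes and (4), the product of $F$ over all trajectories has expectation
$$\exp\big(u\langle e_{S\cup W},E_\cdot F-1\rangle\big)\le e^{\sqrt uQ}.$$
On the event in the lemma, this product is at least $\exp(v\lambda\sum_x\theta_x)\ge\exp((1-C\delta)\sqrt v\,q(W))$. Markov's inequality and (4) finish the proof. ∎

For large $L$, take $r=\lceil\log^AL\rceil$ and $R=r^d$. By (1), we can fix $A$ so that $\lambda\ge\log^2L$ and the bound in Lemma 5 is at most $e^{-|Z|\log^4L}$. Let $\Gamma_L$ be the set of $r$-bad points in $B(0,L)$.

**Lemma 7.** *Let $T\ge\log^3L$. With probability at least $1-e^{-cT}$, no probability measure $\mu$ on $\Gamma_L$ satisfies*
$$G(\mu)\le\frac1{16T}\qquad\text{and}\qquad\mu^{\otimes2}[\operatorname{dist}(x,y)\le3R]\le\frac1{16T}.\tag{5}$$
*In particular, $\mathbb P[\operatorname{cap}\Gamma_L\ge R^dT]\le e^{-cT}$.*

*Proof.* Let $n=\lceil T/\log^2L\rceil$. If (5) holds, sample $2n$ independent points from $\mu$. By Markov's inequality, with positive probability the sum of $g$ over ordered pairs of distinct indices is at most $n^2/T$, and at most $n$ pairs are within distance $3R$. After deleting points, we obtain a separated set $Z\subset\Gamma_L$ with
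$$|Z|=n,\qquad\sum_{x\ne y\in Z}g(x,y)\le n^2/T.$$

There is a subset $Z'\subset Z$ with $|Z'|\ge n/2$ whose points are all heavy or all not heavy. The number of possible $Z'$ is at most $e^{Cn\log L}=e^{o(T)}$. Fix one. The second alternative has probability at most $e^{-T}$, by Lemma 5. For the first, the average of the measures $\bar e_{B_x}$, $x\in Z'$, has energy at most $2/(n\lambda)+C/T\le C'/T$. So $\operatorname{cap}\bigcup_{x\in Z'}B_x\ge cT$, and Lemma 6 bounds the probability by $e^{-c'T}$.

For the last assertion take $\mu=\bar e_{\Gamma_L}$. The second quantity in (5) is at most $CR^{d-2}G(\mu)$. ∎

**Corollary 8.** *Let $u<u_*$. The upper bound in Theorem 3(iii) holds. Moreover, for large $l$ and $L$,*
$$\mathbb P[|\mathcal C_0|<\infty,\ \operatorname{cap}\mathcal C_0\ge l\log^Cl]\le e^{-l\log l},\tag{6}$$
$$\beta_u(L)\le\exp(-L/\log^CL).\tag{7}$$

*Proof.* Take $u_0=u$.

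*Volume.* By (2), we may assume that $|\mathcal C_0|\ge k$ and $\operatorname{diam}\mathcal C_0\le k^{A_0}$. Take $L=2k^{A_0}$. By the Loomis–Whitney inequality, $\hat{\mathcal C}_0$ meets $j=\lceil k^{(d-1)/d}\rceil$ distinct lines parallel to some axis. By (A3), each of these lines contains a point of $\Gamma_L$.

Let $\mu$ be uniform on $j$ such points, one on each line. Their projections to $\mathbb Z^{d-1}$ are distinct, so
$$G(\mu)\le Cj^{-1+1/(d-1)}\le Ck^{-(d-2)/d}.$$
The second quantity in (5) is at most $CR^{d-1}/j$. Thus (5) holds with $T=ck^{(d-2)/d}$, and Lemma 7 applies.

*Proof of (6).* A finite set has the same capacity as its inner boundary. Use (2), (A3) and Lemma 7, with $L=2l^{A_0}$ and $T=l\log^2l$.

*Proof of (7).* A set of $j\geq2$ points with distinct $i$-th coordinates has capacity at least $cj/\log j$. So by Lemma 7, outside an event of probability $\exp(-L/\log^CL)$, each coordinate takes fewer than $L/100$ values on $\Gamma_{4L}$. This is uniform over levels at most $u$. We check that $0$ is then $L$-good for the vacant set $V$.

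Let $\Omega$ be the part of $B(0,3L)$ covered by the hyperplanes $\{x_i=\text{const}\}$ that miss $\Gamma_{4L}$. It is a connected set of $r$-good points, and it meets every connected subset of $B(0,2L)$ of diameter at least $L/5$. Applying (A1) and (A2) to $V\cap B(0,4L)$ gives (G2). For (G1), apply (A2) to $V\cap B(y,L)$, along a segment of length $\lfloor L/2\rfloor$ in $\Omega\cap B(0,L/2)$. ∎

## 4. Building a wall

**Lemma 9.** *Fix $0<u<u_*<v$. Let $S\ni0$ be a product of intervals with $\operatorname{diam}S\le a^{O(1)}$. Let $f$ be the profile of $S$ and $W=\{x:a<\operatorname{dist}(x,S)\le9a\}$. Then, as the integer $a$ tends to infinity,*
$$\log\mathbb P[S\subset\mathcal C_0,\ |\mathcal C_0|<\infty]\ge-(1+o(1))(\mathcal E(f)+1).$$

*Proof.* **The tilt.** Let $K=\{x:\operatorname{dist}(x,S)\le9a\}$ and
$$F=1_{\{H_S=\infty\}}\prod_{n\ge0}\frac{f(X_n)}{\Pi f(X_n)}.$$
Only visits to $W$ contribute to the product. Let $\tilde{\mathbb P}$ be the Poisson law obtained by multiplying the intensity $uP_{e_K}$ by $F$, leaving the other trajectories unchanged. Under $\tilde{\mathbb P}$ the set $S$ is vacant.

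Let $\tilde P$ be the law of the walk on $\mathbb Z^d\setminus S$ with conductances $f(x)f(y)/2d$. It is transient, and its vertex weights are $f\,\Pi f$. Its potential-theoretic quantities will carry a tilde. Multiplying transition probabilities and letting time tend to infinity gives $F\,dP_x=(f(x)/\sqrt u)\,d\tilde P_x$. In particular $\tilde e_K=\sqrt u\,fe_K$, so the tilted intensity is $\tilde P_{\tilde e_K}$.

By the sweeping identity, the trajectories entering any $K'\subset K\setminus S$ have intensity $\tilde P_{\tilde e_{K'}}$. Also, the mean number of visits to $x\in W$ is $f(x)\Pi f(x)$. By (4), the relative entropy of $\tilde{\mathbb P}$ with respect to $\mathbb P$ is
$$u\int(F\log F-F+1)\,dP_{e_K}=\sum_Wf\,\Pi f\,\log\frac f{\Pi f}-\sqrt u\,Q\le\sqrt v\,q(W)-\sqrt u\,Q=\mathcal E(f).$$
The entropy inequality gives $\log\mathbb P[E]\ge-(\mathcal E(f)+1)/\tilde{\mathbb P}[E]$ for any event $E$. It remains to show that $\tilde{\mathbb P}[|\mathcal C_0|<\infty]\to1$.

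**The wall is subcritical.** Fix $x$ at distance $5a$ from $S$. Put $B=B(x,\lceil\log^Aa\rceil)$, $U'=B(x,a)$ and $U=B(x,2a)$. Inside $U$, the tilted walk is simple random walk.

The box $U'$ lies in a half-space on which $f\ge\sqrt u$. Dirichlet's principle and reflection give $\widetilde{\operatorname{cap}}\,U'\ge ca^{d-2}$. For $z\notin U$, the symmetric Green density $\tilde g(z,\cdot)$ is harmonic in $U$, and $\langle\tilde g(z,\cdot),\tilde e_{U'}\rangle\le1$. By Harnack's inequality, $\tilde g(z,\cdot)\le Ca^{2-d}$ on $U'$. Hence $\tilde P_z[H_B<\infty]\le C|B|a^{2-d}=o(1)$.

Fix $v'\in(u_*,v)$. For large $a$ and $y\in B$, we obtain
$$\tilde e_B(y)\ge(1-o(1))\,v\,P_y[\tau_U<\tilde H_B]\ge v'e_B(y).$$
So the tilted trace dominates the trace $\mathcal J$ of a Poisson process of intensity $v'P_{e_B}$ whose paths are stopped on leaving $U$.

Let $\mathcal D$ be the decreasing event that $x$ has a vacant connection to the inner boundary of $B$. At level $v'$, with probability $1-o(1)$ no trajectory returns to $B$ after visiting it and leaving $U$. This event is independent of the trajectories that do not return, and their trace in $B$ is contained in $\mathcal J$. Therefore
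$$\tilde{\mathbb P}[\mathcal D]\le \mathbb P[\mathcal J\in\mathcal D]\le2\,\mathbb P[\mathcal I^{v'}\in\mathcal D].$$
By (I1), for large $A$ this decays faster than any power of $a$. Every path from $S$ to infinity passes through a point at distance $5a$ from $S$, so a union bound over $x$ finishes the proof. ∎

Take $S=B(0,a)$ with $a=\lceil k^{1/d}\rceil$. A piecewise linear test function gives $\mathcal E(f)\le Ca^{d-2}$. This completes the proof of Theorem 3(iii).

## 5. Dimension three: proof of Theorem 3(i)

### Lower bound

Let $v>u_*$ and $\alpha=\sqrt v/(2\sqrt v-\sqrt u)\in(0,1)$. Apply Lemma 9 with $S=S_l$ and $a=\lfloor l^\alpha\rfloor$.

For small $\varepsilon>0$, let $\Phi(0)=0$, $\Phi=\sqrt v$ on $[\alpha-\varepsilon,\alpha+\varepsilon]$, and $\Phi=\sqrt u$ on $[1-\varepsilon,\infty)$, with linear interpolation. Use the test function $\Phi(\log(1+\rho(x))/\log l)$, where $\rho$ is the Euclidean distance to $S_l$.

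In polar coordinates, each of the planes $x_1=0,\dots,l$ contributes $\frac{2\pi+o(1)}{6\log l}\int\Phi'^2$ to its energy. The remaining edges contribute $O(l^{1-\varepsilon})$. As $\varepsilon\to0$,
$$\int\Phi'^2\to\frac v\alpha+\frac{(\sqrt v-\sqrt u)^2}{1-\alpha}=(2\sqrt v-\sqrt u)^2 .$$
Letting $v\downarrow u_*$ gives the lower bound on $p_l$.

### Upper bound

Fix $v\in(u,u_*)$, and set
$$r=\lceil\log^3l\rceil,\quad \xi=\lceil(\log l)^{1/4}\rceil,\quad R=\xi r,\quad h=10R,\quad n=\lfloor l/h\rfloor-1.$$

**Step 1: heavy points on rotating rays.** For $1\le j\le n$, consider the ray from $jhe_1$, orthogonal to $e_1$, at angle $2\pi j\sqrt2$. Fix a lattice path from $jhe_1$ to infinity in the plane $x_1=jh$ that stays within distance $2$ of this ray.

Suppose that $S_l\subset\mathcal C_0$ and $\operatorname{diam}\mathcal C_0\le l^{A_0}$. By (A3), the $j$-th path contains an $r$-bad point $x_j\in B(0,2l^{A_0})$. These points are separated. The number of choices for them, together with a subset of indices, is at most $e^{Cn\log l}=e^{o(l/\log l)}$.

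By (7) at level $v$, and since $\lambda\asymp r$, the bound in Lemma 5 is at most $e^{-r|Z|/\xi}$. So the probability that at least $n/\xi$ of the chosen points are bad and not heavy is at most $e^{-cl/\xi^3}$. This is negligible on the scale $l/\log l$.

It remains to consider fixed points $x_j$ and a fixed index set $J$ with $|J|\ge(1-1/\xi)n$, and to bound the probability that $S_l$ is vacant and all $x_j$, $j\in J$, are heavy.

Let $\sigma_j$ be the uniform probability measure on $\{jh+4R+1,\dots,jh+5R\}e_1$, and let $S\subset S_l$ be the union of these intervals. Let $f$ be the profile of $S$ and $W=\bigcup_{j\in J}B_{x_j}$. By Lemma 6 and (2), it suffices to prove, uniformly in our choices, that
$$\mathcal E(f)\ge(1-o(1))\frac\pi3(2\sqrt v-\sqrt u)^2\frac l{\log l},\tag{8}$$
and then to let $v\uparrow u_*$.

**Step 2: a signed test measure.** Put
$$\nu_j=\bar e_{B_{x_j}},\qquad\nu=\frac1n\sum_{j\in J}\nu_j,\qquad\sigma=\frac1n\sum_{j\le n}\sigma_j.$$
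Then $G(2\nu-\sigma,q)=\langle2\nu-\sigma,f-\sqrt u\rangle=2\sqrt v-\sqrt u+o(1)$. By Cauchy–Schwarz and (4),
$$(2\sqrt v-\sqrt u+o(1))^2\le\mathcal E(f)\,\big(G(\sigma)+4[G(\nu)-G(\nu,\sigma)]\big).$$
The Green function asymptotics give
$$G(\sigma)=\frac{1+o(1)}{n^2}\sum_{i\ne j}\frac{3}{2\pi h|i-j|}+O\Big(\frac{\log R}{nR}\Big)=(1+o(1))\frac{3\log l}{\pi l}.$$
So (8) follows if $G(\nu)-G(\nu,\sigma)\le C\xi/l$. For this it is enough to show that, for each $j\in J$,
$$\sum_{i\in J}\big[G(\nu_i,\nu_j)-G(\sigma_i,\nu_j)\big]\le C\xi/h.\tag{9}$$

Let $\rho$ be the larger of $h$ and the Euclidean distance from $x_j$ to $\Lambda$. Write $k=|i-j|$.

* The term $k=0$ is at most $1/\lambda\le C\xi/h$.

* If $k\ge\rho/h$, the Green function asymptotics give
$$G(\nu_i,\nu_j)\le\frac3{2\pi hk}+\frac{C\rho}{(hk)^2},\qquad G(\sigma_i,\nu_j)\ge\frac3{2\pi hk}-\frac{C\rho}{(hk)^2}.$$
These terms sum to at most $C/h$.

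* Suppose $1\le k<\rho/h$, and let $\|\cdot\|$ denote distance to $\mathbb Z$. By the choice of the rays, $|x_i-x_j|\ge c(hk+\rho\|k\sqrt2\|)$. Hence $G(\nu_i,\nu_j)\le C(hk\rho\|k\sqrt2\|)^{-1/2}$. Since $\|k\sqrt2\|\ge c/k$, the points $k\sqrt2$ with $0\le k<2^{s+1}$ are $c2^{-s}$ apart modulo one. Thus $\sum_{1\le k<2^{s+1}}\|k\sqrt2\|^{-1/2}\le C2^s$. Summing over dyadic blocks, these terms contribute at most
$$C\sum_{s\ge0:\,2^s\le\rho/h}2^{s/2}(h\rho)^{-1/2}\le C/h.$$

This proves (9), and with it Theorem 3(i). ∎

## 6. Dimensions $d\ge4$

### The constant $\gamma$

The projection of the walk along $\Lambda$ is transient. So for $A\subset\Lambda$ and $x\notin A$, the trajectories through $x$ that avoid $A$ have intensity $uP_x[\tilde H_{A\cup\{x\}}=\infty]P_x[H_A=\infty]\ge c$. By FKG, for finite $Y$ disjoint from $A$,
$$\mathbb P[Y\subset\mathcal I_A]\ge c^{|Y|}.\tag{10}$$

Let $I\subset\Lambda$ be an interval of $n$ points. Traverse the sets $I+e$ for $e=e_2,\dots,e_d,-e_2,\dots,-e_d$ in turn, moving from each to the next in two steps off the axis. This path seals $I$ and has at most $2(d-1)(n+1)$ steps. Requiring one trajectory to follow it and to avoid $\Lambda$ gives $s_n\ge c(2d)^{-2(d-1)n}$.

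FKG gives $s_{n+m}\ge s_ns_m$. By Fekete's lemma, $\gamma(u)$ exists, and
$$s_n\le e^{-\gamma(u)n},\qquad0\le\gamma(u)\le2(d-1)\log2d.\tag{11}$$
Sealing is an increasing event, so $\gamma$ is non-increasing in $u$.

Write $S=S_l$. We have $\operatorname{cap}S=(\varrho+o(1))l$. Conditionally on $S\subset\mathcal V^u$, the set $\mathcal I^u$ has the law of $\mathcal I_S$.

### Lower bound in Theorem 3(ii)

Define $s_n^M$ like $s_n$, but require the adjacent components to have diameter less than $M$. Then $s_n^M\uparrow s_n$ as $M\to\infty$.

Cover $S$ by $\lceil(l+1)/n\rceil$ intervals of $n$ points, and require this event for each of them. Require also that $\mathcal I_S$ contain the $M$ axis points on each side of $S$. Then $S$ lies in a finite component of the complement of $\mathcal I_S$. By FKG and (10),
$$p_l\ge e^{-u\operatorname{cap}S}\,c^{2M}\,(s_n^M)^{\lceil(l+1)/n\rceil}.$$
Let $l$, then $M$, then $n$ tend to infinity.

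### Upper bound in Theorem 3(ii)

Put $w=\lceil l^{0.9}\rceil$, $s=\lceil l^{0.95}\rceil$ and $I=\{s,\dots,l-s\}e_1$. Let
$$\Sigma_j=\{x:\operatorname{dist}(x,I)=j\},\qquad D=\{x:\operatorname{dist}(x,I)\le w\}.$$

**Lemma 10.** *Uniformly over families $\mathcal A$ of subsets of $D$,*
$$\mathbb P[\mathcal I_S\cap D\in\mathcal A]\le e^{o(l)}\,\mathbb P[\mathcal I_\Lambda\cap D\in\mathcal A]+e^{-cl\sqrt{\log l}}.$$

*Proof.* **Step 1: killed Green functions.** Let $g_K$ be the Green function of the walk killed on $K$. We claim that for $z,x\notin\Lambda$ at distance at least $s/4$ from $D$,
$$g_{D\cup\Lambda}(z,x)\ge c\,g(z,x),\qquad P_x[H_{D\cup\Lambda}=\infty]\ge c.\tag{12}$$
We use the inequality $g(z,y)g(y,x)\le Cg(z,x)(g(z,y)+g(y,x))$.

If $z$ and $x$ are at distance at least $k$ from $\Lambda$, summing over $y\in\Lambda$ gives $(g-g_\Lambda)(z,x)\le Ck^{3-d}g(z,x)$. Fix $k$ large. Any point off the axis can reach distance $k$ in a bounded number of steps while avoiding $\Lambda$. Hence $g_\Lambda\ge cg$ everywhere off the axis.

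Now cover $D$ by cubes of radius $w$, with centres $y_i\in I$ spaced by order $w$. Then
$$(g_\Lambda-g_{D\cup\Lambda})(z,x)\le C\sum_iw^{d-2}g(z,y_i)g(y_i,x)\le C(w/s)^{d-3}g(z,x).$$
Similarly $P_x[H_D<\infty]\le C(w/s)^{d-3}$. This proves (12). The covering also gives $\operatorname{cap}D\le Clw^{d-3}$.

Let $F$ be the set of off-axis neighbours of $\Lambda\setminus S$, and let $\Sigma=\Sigma_{\lfloor s/2\rfloor}$. For $x\in F$, $y\in D\setminus\Lambda$ and $A\in\{S,\Lambda\}$, path reversal gives
$$P_x[X_{H_{D\cup A}}=y]=\sum_{z\in\Sigma\setminus\Lambda}P_y[H_\Sigma<\tilde H_{D\cup\Lambda},X_{H_\Sigma}=z]\;g_{D\cup A}(z,x).$$
By (12),
$$P_x[X_{H_{D\cup S}}=y]\le C\,P_x[X_{H_{D\cup\Lambda}}=y].\tag{13}$$

**Step 2: comparison of intensities.** For each trajectory that hits $D$ and avoids $A$, record its successive visits $y_1,\dots,y_n$ to $D$. Mark each of the $n+1$ gaps, including the two infinite ones, as *far* if it visits $F$.

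The intensity of such a marked word is $u$ times a product over its gaps. An inner gap contributes $P_{y_i}[X_{\tilde H_{D\cup A}}=y_{i+1},\text{ given mark}]$, the probability of this transition together with its mark. An infinite gap contributes $P_y[\tilde H_{D\cup A}=\infty,\text{ given mark}]$, with $y=y_1$ or $y_n$.

A path from $D$ that avoids $S$ cannot reach $\Lambda$ before $F$. So gaps that are not far have the same weight for $A=S$ and for $A=\Lambda$. For far gaps the ratio of weights is at most $C$, by the Markov property at $H_F$, (12) and (13). The total intensity is larger for $A=S$. Therefore a Poisson configuration with $J$ far gaps in total is at most $C^J$ times as likely for $A=S$ as for $A=\Lambda$.

**Step 3: there are few far gaps.** Put $\eta=\max_{y\in D}P_y[H_F<\infty]\le Cs^{3-d}$. By time reversal, the trajectories whose initial gap is far have intensity at most $u\eta\operatorname{cap}D$. By the Markov property, those with at least $j\geq1$ far gaps have intensity at most $2u\eta^j\operatorname{cap}D$.

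With $\zeta=l^{0.05}$, this gives $\mathbb E\,\zeta^J\le\exp(C\zeta\eta\operatorname{cap}D)\le e^{Cl}$. Hence $\mathbb P[J>l/\sqrt{\log l}]\le e^{-cl\sqrt{\log l}}$. Together with Step 2, this proves the lemma. ∎

By (6), we may assume that $S\subset\mathcal C_0$ and $\operatorname{cap}\mathcal C_0\le l\log^Cl$. We claim that some $\Sigma_j$, $1\le j\le w$, contains fewer than $k=\lceil\sqrt l\rceil$ points of $\mathcal C_0$.

Otherwise, choose $k$ points of $\mathcal C_0$ on each $\Sigma_j$. For a chosen point $x$, split the sum over chosen points $y$ at distance $k^{1/3}$ from $x$:
$$\sum_yg(x,y)\le Ck^{2/3}+Ck\sum_{i\in\mathbb Z}\max(k^{1/3},|i|)^{-2}\le C'k^{2/3}.$$
Then $\operatorname{cap}\mathcal C_0\ge cwk^{1/3}\ge cl^{16/15}$, a contradiction.

For such a $j$, put $Y=(\mathcal C_0\cap\Sigma_j)\setminus\Lambda$. A vacant off-axis path starting next to $I$ can reach $\Sigma_j$ only at a point of $Y$. So $(\mathcal I^u\cap D)\cup Y$ seals $I$.

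There are $e^{o(l)}$ possible sets $Y$. For each of them, FKG, (10) and (11) give
$$\mathbb P[\mathcal I_\Lambda\cup Y\text{ seals }I]\le c^{-|Y|}s_{|I|}\le e^{-\gamma(u)l+o(l)}.$$
Lemma 10 now yields $p_l\le e^{-u\operatorname{cap}S-\gamma(u)l+o(l)}$. This proves Theorem 3(ii). ∎

### Large dimension

**Lemma 11.** *$\gamma(0+)\ge2(d-1)(\log d-C)$, where $C$ is an absolute constant.*

*Proof.* For $e\in\{\pm e_2,\dots,\pm e_d\}$, let $\mathbb H_e=\{ie_1+je:i\in\mathbb Z,\ j\ge1\}$. These $2(d-1)$ half-planes are disjoint. Let $\mathbb H$ be their union. We first show that
$$\chi:=\sup_{x\in\mathbb H}P_x[\tilde H_{\mathbb H}<\infty]\le C/d .$$

Start in $\mathbb H_e$. With probability $1-O(1/d)$, the first five steps use five distinct axes orthogonal to $e_1$ and $e$. In that case they do not return to $\mathbb H$.

For each $i\ge2$, the projection of the walk along $\mathbb Ze_1+\mathbb Ze_i$, with its holding steps removed, is a simple random walk on $\mathbb Z^{d-2}$. It has then made at least four steps. The probability that it is at the origin at some step $n\ge4$ is at most $2\sum_{n\ge2}P_0^{\mathbb Z^{d-2}}[X_{2n}=0]$. This is $O(d^{-2})$, by the expansion $g(0,0)=1+\frac1{2m}+O(m^{-2})$ on $\mathbb Z^m$ [M]. Summing over $i$ gives $\chi\le C/d$.

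Put $\zeta=1/(2\chi)$. We may assume that $d$ is large, so that $\zeta>1$. The number $n$ of visits of a walk to a finite set $Y\subset\mathbb H$ satisfies $E_y\zeta^n\le2\zeta$. The exponential formula gives
$$\mathbb P[Y\subset\mathcal I^u]\le(e^{2u\zeta}/\zeta)^{|Y|}.$$

Suppose that $S_l\subset\mathcal C_0$ and $\operatorname{diam}\mathcal C_0\le l^{A_0}$. By planar duality, each $\mathbb H_e$ contains an occupied self-avoiding $*$-path crossing the strip $0\le x_1\le l$, within distance $l^{A_0}+1$ of $\Lambda$. There are at most $(l^{A_0}+1)8^l$ choices for its first $l$ vertices. A union bound, (2) and Theorem 3(ii) give
$$\kappa(u)\ge2(d-1)\big(\log(\zeta/8)-2u\zeta\big).$$
Let $u\downarrow0$. ∎

## 7. The torus

Our events are not monotone and have probability about $N^{-d}$. We therefore need a comparison with interlacements at the same level $u$, with multiplicative error.

Let $\mathcal A$ be any family of subsets of $K=B(0,m)$. Put
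$$p=\mathbb P[\mathcal V^u\cap K\in\mathcal A],\qquad \mathcal A_x=\{(V_N-x)\cap K\in\mathcal A\},\qquad b=4d(d+3).$$

**Proposition 12.** *Fix $u>0$. Let $m$ be a large integer with $m^b\le N^{1/10}$.*

*(a) For $z\notin B(x,m^b)$, we have $P_z[\mathcal A_x,\ X_t\notin B(x,m^b)]\le m^C(p+e^{-m})$.*

*(b) Suppose that $\log^2N\le m\le(\log N)^{O(1)}$ and $p\ge N^{-d+\eta}$ for a fixed $\eta>0$. Then whp $\mathcal A_x$ occurs at two points more than $3m$ apart.*

*Proof.* Use passages with $r=m^{4d}$ and $R=r^{d+3}=m^b$. Put $\varepsilon=m^{-d-1}$ and $k_\pm=\lfloor(1\pm\varepsilon)u\lambda\rfloor$. Run the walk for infinite time.

**Step 1: the number of passages.** Take $x=0$. Let $g_N$ be the mean-zero solution of $g_N-\Pi g_N=1_{\{0\}}-N^{-d}$ on the torus. Then $g_N(y)=g(0,y)+O(N^{2-d})$ for $y\in[-N/2,N/2]^d$. This standard estimate follows by integrating the continuous-time heat kernel, using heat kernel bounds up to time $N^2$ and the spectral gap afterwards.

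Let $\Psi=\sum_ye_B(y)g_N(\cdot-y)$. Then $\Psi(X_n)-n\lambda N^{-d}$ is a martingale until time $H_B$. Optional stopping gives
$$\lambda N^{-d}E_zH_B=P_z^{\mathbb Z^d}[H_B=\infty]+O(\delta).$$
The right side is bounded, and it equals $1+O(\delta)$ for $z\notin U$. Leaving $U$ takes mean time $O(R^2)$.

Let $t_k$ be the end time of the $k$-th passage, and $t_0=0$. For a walk started outside $U$, the increments of $\lambda N^{-d}t_k$ therefore have conditional mean $1+O(\delta)$. By the Markov property, they have uniform exponential tails. Bernstein's inequality for martingales gives
$$P_z[t_{k_-}\le t<t_{k_+}]\ge1-Ce^{-c\varepsilon^2\lambda}\ge1-e^{-m}.\tag{14}$$

**Step 2: independent words.** Take $k\in[k_-,k_+]$ independent words with law $\bar\nu$. By the sweeping identity, the number of them that hit $K$ is binomial with parameters $k$ and $\operatorname{cap}K/\lambda$. Each of these leaves on $K$ the trace of a walk started from $\bar e_K$. Interlacements have the same description, with a Poisson number of mean $u\operatorname{cap}K\le Cm^{d-2}$.

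The two means have ratio $1+O(\varepsilon)$, and $k\ge cm^{4d}$. Hence the ratio of the binomial and Poisson weights tends to one, uniformly on $\{0,\dots,m^d\}$. Both laws give mass at most $e^{-m}$ to larger values. So the probability $p^{(k)}$ that the $k$ words leave a vacant set in $\mathcal A$ satisfies
$$p/2-e^{-m}\le p^{(k)}\le2p+e^{-m}.\tag{15}$$

**Proof of (a).** Suppose that $X_0,X_t\notin U$ and that the event in (14) occurs. Then the trace on $K$ at time $t$ is that of the first $k$ passages, for some $k\in[k_-,k_+]$. By Lemma 4, the law of the first $k$ words is at most $2\bar\nu^{\otimes k}$. Sum (15) over $k$.

**Proof of (b).** Take a separated set of $c(N/R)^d$ points, and discard the point, if any, for which $X_0\in U_x$. Let $\mathcal A'_x$ be the event that the first $k_-$ passages at $x$ leave a vacant set in $\mathcal A$, and that the next $k_+-k_-$ passages miss $x+K$.

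For independent words, the second requirement has probability $1-O(\varepsilon m^{d-2})$. Also, all $k_+$ words have length at most $r^3$, except with probability $C\lambda e^{-cr}$. Since $k_+r^3\delta\to0$, Lemma 4 and (15) show that $\mathcal A'_x$ has conditional probability at least $p/8-Ce^{-m}$, given the skeleton.

These events are conditionally independent and $p(N/R)^d\to\infty$, so whp at least two of them occur. By a union bound, whp the event in (14) holds at every point under consideration. On that event, $\mathcal A'_x$ implies $\mathcal A_x$. ∎

### Proof of Theorem 1

Whp $X_0$ and $X_t$ are at distance at least $\sqrt N$. We work on this event. Let $A$ be a large constant.

**Step 1: all other components are small.** Let $r_1=\lceil\log^AN\rceil$ and $R_1=(4r_1)^b$. By (1) and Proposition 12(a), whp every point outside $B(X_0,R_1)\cup B(X_t,R_1)$ is $r_1$-good.

By (A2), these points are all attached to one component, which has $N^{d-o(1)}$ points. By (A1), any other component of diameter at least $r_1$ lies in one of the two balls. So the first component is $O_N$, and all others have diameter at most $M=2R_1$.

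**Step 2: the ends of the walk.** Let $R_2=(M+1)^b$, $r_0=\lceil(\log\log N)^A\rceil$ and $R_0=(4r_0)^b$. Condition on $X_0$, and apply Proposition 12(a) to the $(\log N)^{O(1)}$ points of $B(X_0,2R_2)\setminus B(X_0,R_0)$. Whp they are all $r_0$-good.

The component to which they are attached has diameter greater than $M$, so it is $O_N$. Every other component meeting $B(X_0,R_2)$ therefore has diameter at most $2R_0=(\log\log N)^{O(1)}$. By time reversal, the same holds near $X_t$. These components are too small to affect the theorem.

**Step 3: upper bounds.** Take $m=M+1$. Let $\mathcal A_x$ be the event that $x+S_l$ lies in a vacant component of diameter at most $M$. By (2), the corresponding interlacement probability is $p=p_l+O(e^{-\log^2N})$.

Steps 1 and 2, Proposition 12(a), and a union bound over points and directions give
$$P[\ell_N\ge l]\le N^{d+o(1)}p_l+o(1)\qquad\text{for }l>2R_0.$$
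So $\ell_N<l$ whp if $p_l\le N^{-d-\eta}$ for a fixed $\eta>0$.

**Step 4: lower bounds.** If $p_l\ge N^{-d+\eta}$, Proposition 12(b) shows that whp two distinct components of diameter at most $M$ contain a segment of length $l$. Neither of them is $O_N$.

By Theorem 3,
$$p_l=\begin{cases}N^{-c\frac\pi3(2\sqrt{u_*}-\sqrt u)^2+o(1)}&\text{if }d=3,\ l=\lfloor c\log N\log\log N\rfloor,\\[2pt] N^{-c\kappa(u)+o(1)}&\text{if }d\ge4,\ l=\lfloor c\log N\rfloor.\end{cases}$$
This proves (i) and (ii).

For (iii), repeat Steps 3 and 4 for the event that the component of $x$ has at least $k$ points and diameter at most $M$, using Theorem 3(iii). ∎

### Proof of Theorem 2

As $u\downarrow0$, we have $\kappa(u)\to\gamma(0+)$.

If $c<d/\gamma(0+)$, then $c\kappa(u)<d$ for small $u$. By Step 4 above, whp two components contain a segment of length $l=\lfloor c\log N\rfloor$. Hence $P[\mathcal O_{c,u}]\to0$.

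If $c>d/\gamma(0+)$, then $cu\varrho<d<c\kappa(u)$ for small $u$. Since $\mathbb P[S_l\subset\mathcal V^u]=N^{-cu\varrho+o(1)}$, Proposition 12(b) gives a vacant segment of length $l$ whp. By Theorem 1(ii), whp all such segments lie in $O_N$. Hence $P[\mathcal O_{c,u}]\to1$.

Thus $c_*=d/\gamma(0+)$. The remaining assertions follow from (11) and Lemma 11. ∎
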